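\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\begin{center}
{\bf A short proof that a 3-manifold admitting a Morse-Smale diffeomorphism with four fixed points of distinct indices is a lens space}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
O. Pochinka and E. Talanova proved that a closed orientable 3-manifold is a lens space $L_{p,q}$ if it carries an orientation-preserving Morse-Smale diffeomorphism with exactly one non-wandering point of each Morse index and with heteroclinic index $p$. The difficulty is that the separatrices may be wild. We give a short proof which neither deforms the diffeomorphism nor simplifies its heteroclinic curves. The closure of the one-dimensional unstable manifold is a circle with at most one wild point, and the complement of this circle is irreducible and has cyclic fundamental group. We show, using only Alexander's theorem and the loop theorem, that a manifold containing such a circle is a lens space.
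\end{abstract}

\section{Formulation of results}

The periodic orbits of a Morse-Smale system restrict the topology of its supporting manifold. For gradient-like flows this is explained by Morse theory. By results of S. Smale \cite{Sm} and K. Meyer \cite{Me}, such a flow has a Morse energy function. In particular, a gradient-like 3-flow with one equilibrium of each index gives a Heegaard splitting of genus one.

For diffeomorphisms this argument fails. D. Pixton \cite{Pi} discovered that the closure of a separatrix may be wild at a node, and that an energy function need not exist. V. Grines, E. Zhuzhoma and V. Medvedev \cite{GZM} recovered the Heegaard splitting when the one-dimensional separatrices are tame. Wild separatrices were allowed by C. Bonatti, V. Grines, V. Medvedev and E. P\'ecou \cite{BGMP}, who described the supporting manifolds in the absence of heteroclinic curves. O. Pochinka and E. Talanova \cite{PT} treated the following class, in which both wild separatrices and heteroclinic curves occur (see also \cite{PT2}).

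Let $M^3$ be a closed connected orientable 3-manifold. An orientation-preserving Morse-Smale diffeomorphism $f:M^3\to M^3$ belongs to the {\it class $G$} if its non-wandering set consists of four points $\omega,\sigma_1,\sigma_2,\alpha$, of Morse indices $0,1,2,3$ respectively. Put
$$H_f=W^s_{\sigma_1}\cap W^u_{\sigma_2}.$$
The components of $H_f$ are called {\it heteroclinic curves}. Only finitely many of them are non-compact, and each of these has one end at $\sigma_1$ (see Section \ref{index}). Orient $M^3$, and choose normal fields $\vec v^{\,1}$ to $W^s_{\sigma_1}$ and $\vec v^{\,2}$ to $W^u_{\sigma_2}$. For a non-compact curve $\gamma\subset H_f$, let $\vec v^{\,3}$ be its tangent field directed towards $\sigma_1$. If $f(\gamma)=\gamma$, this is the direction from $x$ to $f(x)$ used in \cite{PT}. Put $I_\gamma=+1$ if the frame $(\vec v^{\,1},\vec v^{\,2},\vec v^{\,3})$ is right-handed, and $I_\gamma=-1$ otherwise. The {\it heteroclinic index} is
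$$I_f=\Big|\sum_{\gamma}I_\gamma\Big|,$$
where the sum is over the non-compact curves and the empty sum is zero. Let $G_p=\{f\in G: I_f=p\}$.

Our purpose is to give a simpler proof of the main result of \cite{PT}.

\begin{theorem}[\cite{PT}, Theorem 2]\label{main}
The supporting manifold of any diffeomorphism $f\in G_p$ is homeomorphic to a lens space $L_{p,q}$.
\end{theorem}

The proof in \cite{PT} first deforms $f$ so as to remove the inessential heteroclinic curves and to cancel those of opposite orientations. It then builds a Heegaard torus, separately for $p=0$ and $p>0$. It relies on a consistent system of linearizing neighborhoods, on the structure of tori in $\mathbb S^2\times\mathbb S^1$, and on a lemma from \cite{BGMP} about spheres with one wild point. We need none of these steps or tools. The heteroclinic curves are used only to compute $p$, and the manifold is recognized by the following fact, which involves no dynamics.

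\begin{theorem}\label{top}
Let $A\subset M^3$ be a simple closed curve and $\omega\in A$ a point such that $A\setminus\omega$ is a smooth submanifold. If $M^3\setminus A$ is irreducible and has cyclic fundamental group, then $M^3$ is a lens space.
\end{theorem}

The idea is to enclose $\omega$ in a ball and to compress its boundary in the complement of $A$ for as long as possible. A sphere with three or more punctures has non-abelian fundamental group, so each of the resulting spheres meets $A$ at most twice. These spheres cut $M^3$ into punctured lens spaces.

For a smooth curve, Theorem \ref{top} is the classical unknotting argument of C. Papakyriakopoulos \cite{Pa}. Surgery on systems of spheres goes back to H. Kneser \cite{Kn}. Working with punctured balls in place of balls is familiar from the covering theorem of J. Hempel and D. McMillan \cite{HM} (see also \cite{GGH}). Enclosing the wild point in a smooth ball is also a step in \cite{BGMP} and \cite{PT}, where the ball is adapted to a two-dimensional wild sphere. Finally, Theorem \ref{main} could be deduced from Lemma \ref{order} below together with G. Perelman's geometrization theorem (see \cite{MT}). We use neither that theorem nor the Poincar\'e conjecture.

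\section{Necessary definitions and facts}

\subsection{Topology}

All surfaces, disks and balls below are smooth, and corners are rounded without mention. A 3-manifold is {\it irreducible} if every 2-sphere in it bounds a 3-ball. A {\it punctured ball} is a manifold obtained from $\mathbb S^3$ by deleting the interiors of finitely many (at least one) disjoint balls.

As in \cite{PT}, a {\it lens space} $L_{p,q}$ is a union of two solid tori glued along their boundaries, so $L_{1,0}=\mathbb S^3$ and $L_{0,1}=\mathbb S^2\times\mathbb S^1$ are included. We have $\pi_1(L_{p,q})\cong\mathbb Z/p\mathbb Z$, and the only simply connected lens space is $\mathbb S^3$.

\begin{proposition}[Alexander's theorem; \cite{Ha}, Theorem 1.1]\label{alex}
Every 2-sphere in $\mathbb R^3$ bounds a ball. Every 2-sphere in $\mathbb S^3$ bounds a ball on each side.
\end{proposition}

\begin{proposition}[Loop theorem; \cite{Ha}, Theorem 3.1 and Corollary 3.3]\label{loop}
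Let $U$ be a 3-manifold and $F\subset U$ a two-sided surface which is a closed subset of $U$. Both are without boundary and may be non-compact, and $F$ may be disconnected. Suppose that $\pi_1(F_0)\to\pi_1(U)$ is not injective for some component $F_0$ of $F$. Then there is a disk $d\subset U$, transversal to $F$, such that $d\cap F=\partial d$ and $\partial d$ is non-contractible in $F$.
\end{proposition}

Let $d$ be any disk transversal to a surface $F$ with $d\cap F=\partial d$. Thicken it to a thin cylinder $C_d=d\times[-1,1]$ that meets $F$ in the annulus $\partial d\times[-1,1]$. {\it Surgery along $d$} replaces this annulus by the two ends $d\times\{\pm1\}$ of the cylinder.

For a compact 3-manifold $X$ bounded by spheres, denote by $\hat X$ the closed manifold obtained by capping each boundary sphere with a ball.

\begin{proposition}[\cite{He}, Chapter 3]\label{sum}
If finitely many disjoint 2-spheres cut $M^3$ into connected pieces $X_0,\dots,X_k$, then $M^3$ is a connected sum of $\hat X_0,\dots,\hat X_k$ and some number (possibly zero) of copies of $\mathbb S^2\times\mathbb S^1$.
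\end{proposition}

\subsection{Morse-Smale diffeomorphisms}

A diffeomorphism is {\it Morse-Smale} if its non-wandering set is finite and hyperbolic and the stable and unstable manifolds of its periodic points intersect transversally. The {\it Morse index} of a periodic point $x$ is $q_x=\dim W^u_x$. The components of $W^u_x\setminus x$ are its {\it unstable separatrices}.

\begin{proposition}[\cite{GMP}, Section 2.1]\label{ms}
Let $f:M^3\to M^3$ be a Morse-Smale diffeomorphism whose non-wandering points are fixed.
\begin{enumerate}
\item $M^3$ is the disjoint union of the sets $W^u_x$ over the fixed points $x$. Each $W^u_x$ is a smooth submanifold diffeomorphic to $\mathbb R^{q_x}$, and $W^u_x\cap W^s_x=\{x\}$.
\item If a one-dimensional unstable separatrix $\ell$ of a saddle $\sigma$ meets the stable manifold of no other saddle, then its closure is an arc $\sigma\cup\ell\cup\omega$, where $\omega$ is a sink.
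\item If $q_x>0$, the projection of $W^u_x\setminus x$ to its orbit space $(W^u_x\setminus x)/f$ is a covering of a closed manifold.
\end{enumerate}
The analogous statements hold for stable manifolds.
\end{proposition}

\section{Dynamics of diffeomorphisms from $G$}

Let $f\in G$. Put
$$A=W^u_{\sigma_1}\cup\omega,\qquad U=M^3\setminus A,\qquad D=W^u_{\sigma_2},\qquad E=W^s_{\sigma_1}.$$
By transversality, the one-dimensional manifolds $W^u_{\sigma_1}$ and $W^s_{\sigma_2}$ are disjoint. So Proposition \ref{ms} shows that $A$ is a simple closed curve, smooth outside $\omega$, and that
$$U=W^u_\alpha\sqcup D,\qquad W^u_\alpha\cong\mathbb R^3,\qquad D\cong\mathbb R^2.$$
Since $W^u_\alpha$ is open, the plane $D$ is closed in $U$. It is two-sided, so the algebraic intersection number with $D$ defines a homomorphism $\pi_1(U)\to\mathbb Z$.

\subsection{The complement of the attractor}

\begin{lemma}\label{compl}
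For any $f\in G$:
\begin{enumerate}
\item the intersection number with $D$ is an isomorphism $\pi_1(U)\to\mathbb Z$;
\item the manifold $U$ is irreducible.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The manifold $U$ is the union of two contractible open sets: $W^u_\alpha$ and a tubular neighborhood $D\times(-1,1)$ of $D$. Their intersection has two components, both contractible. By van Kampen's theorem, $\pi_1(U)$ is infinite cyclic and is generated by a loop that crosses $D$ once.

2. Let $S\subset U$ be a sphere. We may assume that it is transversal to $D$, and we use induction on the number of circles in $S\cap D$. If there are none, then $S\subset W^u_\alpha\cong\mathbb R^3$ and Proposition \ref{alex} applies.

Otherwise, a circle that is innermost in the plane $D$ bounds a disk $d\subset D$ with $d\cap S=\partial d$. Surgery along $d$ gives disjoint spheres $S_1,S_2$, each meeting $D$ in fewer circles. By induction they bound balls $B_1,B_2\subset U$. Suppose one ball contains the other sphere, say $S_2\subset B_1$. Then $B_1$ also contains the cylinder $C_d$ joining $S_1$ to $S_2$. Hence $S\subset B_1$, and Proposition \ref{alex} applies again. If neither ball contains the other sphere, then the balls are disjoint and $B_1\cup C_d\cup B_2$ is a ball bounded by $S$.
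\end{proof}

\subsection{The heteroclinic index and the fundamental group}\label{index}

Since $E\setminus\sigma_1\subset U$, the set $H_f=E\cap D$ is an $f$-invariant one-dimensional submanifold which is closed in $E\setminus\sigma_1$. By Proposition \ref{ms}(3), its image in $(E\setminus\sigma_1)/f$ is a finite union of circles. A non-compact curve $\gamma\subset H_f$ covers one of these circles, with deck group generated by some $f^k$, $k\geqslant1$, and there are exactly $k$ curves over that circle. So the non-compact curves are finite in number. Moreover, $\gamma=\bigcup_{n\in\mathbb Z}f^{kn}(J)$ for a compact arc $J$. Hence one end of $\gamma$ converges to $\sigma_1$, and the other leaves every compact subset of the plane $E$.

\begin{lemma}\label{order}
If $f\in G_p$, then $\pi_1(M^3)\cong\mathbb Z/p\mathbb Z$.
\end{lemma}

\begin{proof}
Let $\Delta\subset E$ be a small disk around $\sigma_1$ whose boundary $c$ is transversal to $H_f$. Then $c$ is a meridian of the line $W^u_{\sigma_1}$. The manifold $M^3\setminus\omega$ is the union of $U$ and a tubular neighborhood of this line, so van Kampen's theorem gives
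$$\pi_1(M^3)\cong\pi_1(M^3\setminus\omega)\cong\pi_1(U)/\langle c\rangle .$$
By Lemma \ref{compl}, it remains to show that the intersection number of $c$ with $D$ is $\pm p$.

We have $c\cap D=c\cap H_f$. Orient every curve of $H_f$, compact or not, by the tangent vector that completes $(\vec v^{\,1},\vec v^{\,2})$ to a right-handed frame. Within the plane $E$, the positive side of $D$ then lies always to the right of $H_f$, or always to the left. Therefore, up to an overall sign, the intersection number equals the number of times $H_f$ enters $\Delta$ minus the number of times it leaves $\Delta$. A compact curve contributes $0$. A non-compact curve $\gamma$ contributes $+1$ if it is now directed towards $\sigma_1$ and $-1$ otherwise, that is, it contributes $I_\gamma$. The total is $\sum I_\gamma=\pm p$.
\end{proof}

\section{Topology of the supporting manifold}

We now prove Theorem \ref{top} and deduce Theorem \ref{main}. Let $A$ and $\omega$ be as in Theorem \ref{top}, and put $U=M^3\setminus A$.

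\subsection{A punctured ball around the wild point}

\begin{lemma}\label{ball}
There is a punctured ball $P\subset M^3$, with $\omega\in int\,P$ and with $\partial P$ transversal to $A$, such that $\pi_1(S\setminus A)\to\pi_1(U)$ is injective for every component $S$ of $\partial P$. In particular, each such $S$ meets $A$ in at most two points.
\end{lemma}

\begin{proof}
Call a punctured ball $P\subset M^3$ {\it admissible} if $\omega\in int\,P$ and $\partial P$ is transversal to $A$. A generic small ball around $\omega$ is admissible. Each boundary sphere $S$ of an admissible $P$ meets $A$ in a finite number $n_S$ of points. Choose $P$ so that $\sum_S n_S^2$ is as small as possible.

Suppose that injectivity fails. Proposition \ref{loop}, applied to the surface $\partial P\setminus A$ in $U$, gives a disk $d\subset U$ with $d\cap\partial P=\partial d$. The curve $\partial d$ lies on some sphere $S\subset\partial P$ and is non-contractible in $S\setminus A$. So surgery along $d$, with $C_d\subset U$, replaces $S$ by two spheres that meet $A$ in $n'\geqslant1$ and $n''\geqslant1$ points, where $n'+n''=n_S$.

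Regard $P$ abstractly as $\mathbb S^3$ with some balls deleted. Let $e$ be a disk spanning $\partial d$ in the deleted ball bounded by $S$; it divides that ball into two balls. There are two possibilities.

1) The interior of $d$ lies outside $P$. Put $P'=P\cup C_d$. This manifold is diffeomorphic to $P\cup C_e\subset\mathbb S^3$, so it is a punctured ball.

2) The disk $d$ lies in $P$. By Proposition \ref{alex}, the sphere $d\cup e$ divides $\mathbb S^3$ into two balls. So $cl(P\setminus C_d)$ consists of two punctured balls. Let $P'$ be the one containing $\omega$.

In both cases $P'$ is admissible. Its boundary consists of one or both of the new spheres and some of the components of $\partial P$ other than $S$. Since $(n')^2+(n'')^2<n_S^2$, this contradicts the choice of $P$.

Finally, $\pi_1(S\setminus A)$ is non-abelian when $n_S\geqslant3$, and so cannot embed in the cyclic group $\pi_1(U)$.
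\end{proof}

\subsection{The complementary pieces}

Fix $P$ as in Lemma \ref{ball}.

\begin{lemma}\label{piece}
If $X$ is the closure of a component of $M^3\setminus P$, then $\hat X$ is a lens space.
\end{lemma}

\begin{proof}
Since $\omega\notin X$, the set $A\cap X$ is a finite, possibly empty, union of disjoint smooth arcs with ends on $\partial X$. Removing thin open tubes around these arcs from $X$, we obtain a compact connected manifold $Y\subset U$. Let $F$ be a component of $\partial Y$. We first show that $F$ bounds a ball or a solid torus $Z\subset U$.

The orientable surface $F$ is glued along circles from the side annuli of the tubes and from spheres with at most two holes. Hence $\chi(F)\geqslant0$, and $F$ is a sphere or a torus. A sphere bounds a ball because $U$ is irreducible.

Suppose that $F$ is a torus. Then all the pieces of $F$ are annuli. At least one of them is a deformation retract of $S\setminus A$ for some sphere $S\subset\partial P$. By Lemma \ref{ball}, $F$ contains a loop that is non-contractible in $U$, so $F$ lies in no ball in $U$. On the other hand, $\pi_1(F)\cong\mathbb Z^2$ does not embed in $\pi_1(U)$. Let $d$ be the disk given by Proposition \ref{loop}. Surgery along $d$ turns $F$ into a sphere, which bounds a ball $B\subset U$. The cylinder $C_d$ does not lie in $B$, since otherwise $F\subset B$. So it meets $B$ only in its two ends. As $U$ is orientable, $Z=B\cup C_d$ is a solid torus, and $\partial Z=F$.

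Next we show that $Z=Y$. The set $M^3\setminus Y$ is connected, because the tubes and the other components of $M^3\setminus P$ are all attached to $P$. It is disjoint from $\partial Z$, and it contains $A$, which lies outside $Z$. Therefore all of it lies outside $Z$, that is, $Z\subset Y$. Since $Y$ is connected and $\partial Z\subset\partial Y$, we get $Z=Y$.

The rest of $\hat X$ consists of the capping balls, with the tubes attached to them as 1-handles. Its boundary is the connected surface $F$, so it is a handlebody of the same genus as $Y$. Thus $\hat X$ is a union of two balls or of two solid tori glued along their boundaries, and is a lens space.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{top}]
The spheres of $\partial P$ cut $M^3$ into $P$, for which $\hat P=\mathbb S^3$, and the pieces considered in Lemma \ref{piece}. By Proposition \ref{sum}, $M^3$ is a connected sum of lens spaces, so $\pi_1(M^3)$ is the free product of their fundamental groups.

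Any loop in $M^3$ can be pushed off the point $\omega$ and then off the smooth curve $A\setminus\omega$. So $\pi_1(M^3)$ is a quotient of $\pi_1(U)$ and is cyclic. A free product of two non-trivial groups is non-abelian. Hence all the summands, with at most one exception, are simply connected lens spaces, that is, copies of $\mathbb S^3$. Therefore $M^3$ is a lens space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in G_p$. By Lemma \ref{compl}, the curve $A=W^u_{\sigma_1}\cup\omega$ satisfies the hypotheses of Theorem \ref{top}, so $M^3$ is a lens space. By Lemma \ref{order}, its fundamental group is $\mathbb Z/p\mathbb Z$. Hence $M^3$ is homeomorphic to $L_{p,q}$ for some $q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Sm} S. Smale, On gradient dynamical systems, {\it Ann. of Math.} 74 (1961), 199--206.

\bibitem{Me} K. Meyer, Energy functions for Morse Smale systems, {\it Amer. J. Math.} 90 (1968), 1031--1040.

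\bibitem{Pi} D. Pixton, Wild unstable manifolds, {\it Topology} 16 (1977), 167--172.

\bibitem{GZM} V. Grines, E. Zhuzhoma, V. Medvedev, New relations for Morse-Smale systems with trivially embedded one-dimensional separatrices, {\it Sb. Math.} 194 (2003), 979--1007.

\bibitem{BGMP} C. Bonatti, V. Grines, V. Medvedev, E. P\'ecou, Three-manifolds admitting Morse-Smale diffeomorphisms without heteroclinic curves, {\it Topology Appl.} 117 (2002), 335--344.

\bibitem{PT} O. Pochinka, E. Talanova, On the topology of 3-manifolds admitting Morse-Smale diffeomorphisms with four fixed points of pairwise different Morse indices, arXiv:2306.02814 (2023).

\bibitem{PT2} O. Pochinka, E. Talanova, Morse-Smale diffeomorphisms with non-wandering points of pairwise different Morse indices on 3-manifolds, {\it Russian Math. Surveys} 79:1 (2024), 127--171.

\bibitem{Pa} C. Papakyriakopoulos, On Dehn's lemma and the asphericity of knots, {\it Ann. of Math.} 66 (1957), 1--26.

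\bibitem{Kn} H. Kneser, Geschlossene Fl\"achen in dreidimensionalen Mannigfaltigkeiten, {\it Jahresber. Deutsch. Math.-Verein.} 38 (1929), 248--260.

\bibitem{HM} J. Hempel, D. McMillan, Covering three-manifolds with open cells, {\it Fund. Math.} 64 (1969), 99--104.

\bibitem{GGH} J. C. G\'omez-Larra\~naga, F. Gonz\'alez-Acu\~na, W. Heil, A note on Hempel-McMillan coverings of 3-manifolds, {\it Topology Appl.} 154 (2007).

\bibitem{MT} J. Morgan, G. Tian, {\it Ricci Flow and the Poincar\'e Conjecture}, Clay Mathematics Monographs 3, Amer. Math. Soc., 2007.

\bibitem{Ha} A. Hatcher, {\it Notes on Basic 3-Manifold Topology}, lecture notes, Cornell University.

\bibitem{He} J. Hempel, {\it 3-Manifolds}, Annals of Mathematics Studies 86, Princeton University Press, 1976.

\bibitem{GMP} V. Grines, T. Medvedev, O. Pochinka, {\it Dynamical Systems on 2- and 3-Manifolds}, Springer, 2016.

\end{thebibliography}
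\end{document}
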